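\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\st}{{\rm st}}
\newcommand{\id}{{\rm id}}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\lo}{\longrightarrow}
\newcommand{\F}{{\cal F}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{An equivariant $Z$-set unknotting theorem for N\"obeling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $Z$-set unknotting theorem for N\"obeling spaces and manifolds is extended to proper actions of all second countable locally compact groups, with no restriction on the isotropy groups. We also show that an action of a finite group on a $Z$-set in a N\"obeling space has, up to conjugacy, exactly one extension which is free outside that set.
\bigskip\\
{\bf Math. Subj. Class.:} 55M10, 54F45, 54H15.
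\end{abstract}

\section{Introduction}

Throughout the paper $G$ is a second countable locally compact Hausdorff group and $I=[0,1]$. A $G$-space is a Polish space with a continuous action of $G$ which is proper in the sense of Palais. That is, the space is covered by open sets $U$ such that every point has a neighborhood $V$ for which $\{g: gU\cap V\neq\emptyset\}$ is relatively compact. For compact $G$ this is no restriction. Maps between $G$-spaces are continuous and equivariant unless we say otherwise. By an $n$-space we mean a $G$-space $X$ with $\dim X/G\leq n$, and an $n$-pair $(B,C)$ consists of an $n$-space $B$ and a closed invariant subset $C$.

Let us call an $n$-space $X$ an $n$-dimensional $G$-N\"obeling space if

(i) $X$ is an AE$(n)$: for every $n$-pair $(B,C)$, each map $C\lo X$ extends over $B$;

(ii) each map from an $n$-space to $X$ can be approximated by closed embeddings.

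Approximation is measured by open covers of $X$ whose elements are permuted by $G$. For compact $G$ every open cover has such a refinement. If the extension in (i) is required only over an invariant neighborhood of $C$, then $X$ is an ANE$(n)$, and together with (ii) this defines $G$-N\"obeling manifolds. For the trivial group we recover the ordinary N\"obeling spaces and manifolds.

A closed invariant set $A\subset X$ is a $Z$-set if $\id_X$ can be approximated by maps whose images miss $A$. It is a strong $Z$-set if even the closures of the images can be made to miss $A$.

\begin{theorem}\label{t1}
For every $G$ and $n$ there is an $n$-dimensional $G$-N\"obeling space, and every $n$-space embeds in it as a $Z$-set. If $G$ is compact and zero-dimensional then the underlying space is an ordinary $n$-dimensional N\"obeling space.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{t2}
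Let $A_1\subset X_1$ and $A_2\subset X_2$ be $Z$-sets in $n$-dimensional $G$-N\"obeling spaces. Then every equivariant homeomorphism $A_1\lo A_2$ extends to an equivariant homeomorphism $X_1\lo X_2$. In particular, $X_1$ and $X_2$ are equivariantly homeomorphic.
\end{theorem}

For the trivial group this was proved by Levin \cite{l1} under the assumption that the complements $X_i\setminus A_i$ are modeled on triangulated manifolds. The assumption was removed by the characterization theorem of Ageev \cite{a3}, Levin \cite{l2} and Nag\'orko \cite{n}, whose one-dimensional case is in \cite{klt}. Nag\'orko also proved unknotting theorems, with and without control, for N\"obeling manifolds.

The closest equivariant results concern Menger compacta and Hilbert cube manifolds. Dranishnikov \cite{d} proved the uniqueness of free actions of a finite group on a Menger compactum. Ageev characterized the strongly universal free actions of zero-dimensional compact groups on Menger compacta \cite{a2} and the manifolds modeled on the equivariant Hilbert cube \cite{a1}. In Theorem \ref{t2} the action need not be free, and the group need not be compact, zero-dimensional or Lie.

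We derive Theorem \ref{t2} from a controlled statement about manifolds, in which the isotropy groups may also be prescribed. Let $\F$ be a non-empty family of compact subgroups of $G$ which is closed under conjugation and under intersections of non-empty subfamilies. Admitting in the above definitions only $G$-spaces with isotropy groups in $\F$, we get $(G,\F)$-N\"obeling spaces and manifolds. When $\F$ consists of the trivial subgroup we call them free $G$-N\"obeling spaces and manifolds.

Let $\rho$ be a continuous invariant pseudometric on $Y$ and let $\epsilon>0$. For maps $a,b:B\lo Y$ we write $a\sim_\epsilon b$ if $\rho(a,b)\leq\epsilon$ and, for every map $u:S\lo B$ from an $(n-1)$-space with isotropy groups in $\F$, the maps $au$ and $bu$ are equivariantly homotopic with tracks of $\rho$-diameter $\leq\epsilon$. A map $f:X\lo Y$ is an $\epsilon$-equivalence with respect to $\rho$ if there is $f':Y\lo X$ such that $ff'\sim_\epsilon\id_Y$ with respect to $\rho$ and $f'f\sim_\epsilon\id_X$ with respect to the pullback $f^*\rho$. For $\rho=0$ this is the notion of an equivariant $n$-homotopy equivalence.

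\begin{theorem}\label{t3}
Let $A_1\subset X_1$ and $A_2\subset X_2$ be strong $Z$-sets in $n$-dimensional $(G,\F)$-N\"obeling manifolds. Let $f:X_1\lo X_2$ be an $\epsilon$-equivalence with respect to $\rho$ which maps $A_1$ homeomorphically onto $A_2$. Then there is an equivariant homeomorphism $h:X_1\lo X_2$ with $h|A_1=f|A_1$ and $\rho(h,f)\leq 700\epsilon$. If $\F$ consists of all compact subgroups, the word ``strong'' can be omitted.
\end{theorem}

Thus a homeomorphism $A_1\lo A_2$ extends to an equivariant homeomorphism exactly when it extends to an equivariant $n$-homotopy equivalence. The proofs involve no induction on $n$, and Theorems \ref{t1}--\ref{t3} hold for $n=\infty$ as well.

For finite $n$ there is also an unknotting theorem in which the ambient spaces and the $Z$-sets are understood in the ordinary, non-equivariant sense. We say that an action of $G$ on an ordinary $n$-dimensional N\"obeling space $X$ is standard off a closed invariant set $A$ if $X\setminus A$ is an $n$-dimensional free $G$-N\"obeling manifold. Nothing is assumed about the action on $A$ or about $\dim A/G$.

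\begin{theorem}\label{t4}
Let $G$ be compact and zero-dimensional and let $n<\infty$. Let $A$, $A_1$, $A_2$ be ordinary $Z$-sets in ordinary $n$-dimensional N\"obeling spaces $X$, $X_1$, $X_2$.

{\rm (a)} Every action of $G$ on $A$ extends to an action on $X$ which is standard off $A$.

{\rm (b)} If $G$ acts on $X_i$ and the action is standard off $A_i$, $i=1,2$, then every equivariant homeomorphism $A_1\lo A_2$ extends to an equivariant homeomorphism $X_1\lo X_2$.

{\rm (c)} If $G$ is finite, then every action on $X$ which preserves $A$ and is free on $X\setminus A$ is standard off $A$.
\end{theorem}

For example, all involutions of an $n$-dimensional N\"obeling space with exactly one fixed point are conjugate. This is the N\"obeling counterpart of Anderson's conjecture on involutions of the Hilbert cube. Here $n<\infty$ is essential: van Mill and West \cite{mw} showed that the involutions $x\mapsto-x$ of $\ell_2$ and of $\mathbb R^\infty$ are not conjugate.

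The proof of Theorem \ref{t3} uses neither PL-topology nor the known characterization and unknotting theorems. Its main outside tool is the soft resolution of Chigogidze and Valov \cite{cv}. The idea of making a map better connected by changing it near a small set comes from the work of Bestvina, Walsh and Wilson; see \cite{bfm}. The chain in \ref{paths} is a form of Mather's telescope trick, and a telescope also appears in the resolution theorem of \cite{l2}. The limit arguments follow Toru\'nczyk \cite{t}. The proof of Theorem \ref{t4} uses in addition Levin's collections which properly approach a closed set.

\section{Preliminaries}

\subsection{General}\label{general}

In Sections 2 and 3 we fix $n$ and $\F$. All $G$-spaces have isotropy groups in $\F$, and a N\"obeling manifold means an $n$-dimensional $(G,\F)$-N\"obeling manifold. Closed sets and their neighborhoods are invariant. Functions and pseudometrics are continuous and invariant, and metrics are in addition compatible with the topology. Inequalities between maps are understood pointwise.

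Each auxiliary $G$-space built below maps to a given $G$-space, which makes its action proper. Its isotropy groups are intersections of members of $\F$.

Every $G$-space $X$ has an invariant metric $d$ \cite{an}. The distance between orbits metrizes $X/G$, which is Polish as an open image of $X$. Adding to $d$ the pullback of a complete metric of $X/G$ gives a complete metric. Indeed, a Cauchy sequence for the new metric is asymptotic to a $d$-Cauchy sequence in one orbit, and the latter converges by properness. We apply the Tietze theorem and partitions of unity on $X/G$ without comment, and we use the following three facts.

\medskip
(A) {\it For every open cover $\cal U$ permuted by $G$ there is a metric whose open unit balls refine $\cal U$.}

Let $e(x)$ be the supremum of those $t\leq1$ for which the $t$-ball about $x$ lies in an element of $\cal U$, and let $\chi_x=\max\{0,1-2d(x,\cdot)/e(x)\}$. Then $d(x,y)+\|\chi_x-\chi_y\|_\infty$ is such a metric. Hence approximation may be measured by metrics instead of covers.

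\medskip
(B) {\it If $q:R\lo B\times I$ is perfect and $O$ is a neighborhood of $q^{-1}(B\times0)$, then there is a function $\sigma:B\lo(0,1]$ such that $q^{-1}(b,t)\subset O$ for $t\leq\sigma(b)$.}

This holds because $q(R\setminus O)$ is closed and misses $B\times0$.

\medskip
(C) {\it A map $f$ which preserves isotropy groups and induces a closed embedding of the orbit spaces is a closed embedding.}

Clearly $f$ is injective. If $f(x_j)$ converges, then $g_jx_j$ converges for suitable $g_j\in G$. By properness $g_j$, and hence $x_j$, has a convergent subsequence.

\subsection{Resolutions}\label{resol}

A map $q:E'\lo E$ is $k$-soft if, for every $k$-pair $(B,C)$ and every map $v:B\lo E$, each lift of $v|C$ extends to a lift of $v$. It is $k$-invertible if this holds for $C=\emptyset$.

We need the following non-equivariant theorem \cite[Theorem 2.7]{cv}; see also \cite[Theorem 1]{cv2}. It is stated there for $M=\ell_2$, and the general case follows by restricting over a closed subset.

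\medskip
{\it For every Polish space $M$ and $k\geq0$ there are a Polish space $M'$ with $\dim M'\leq k$ and a $k$-soft map $q:M'\lo M$ such that each map $a$ from a Polish space of dimension $\leq k$ to $M'$ can be approximated by closed embeddings $a'$ with $qa'=qa$.}
\medskip

For $k=\infty$ one takes the projection $M\times\mathbb R^\infty\lo M$. For $M$ equal to the Hilbert cube $Q=I^\infty$, extend $q$ over a metrizable compactification of $M'$ of dimension $\leq k$. Restricting the extension over subspaces of $Q$, we see that every Polish space is also the image of a Polish space of dimension $\leq k$ under a perfect $k$-invertible map.

Let $E$ be a $G$-space and let $M'\lo E/G$ be a map of one of these two kinds. The fiber product $E'=E\times_{E/G}M'$ has orbit space $M'$, and $E'\lo E$ is a surjection preserving isotropy groups. It is $k$-soft in the first case, and perfect and $k$-invertible in the second. We call it a soft or a perfect $k$-resolution of $E$, respectively.

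Now let $A\subset E$ be closed and let $\alpha:E\lo I$ vanish exactly on $A$. Regard a soft $k$-resolution $E'$ of $E\setminus A$ as a subset of $(E\setminus A)\times Q$, and put
$$Z=(A\times0)\cup\{(y,\alpha(y)m):(y,m)\in E'\}\subset E\times Q.$$
This is a union of two $G_\delta$-sets, and so it is Polish. The projection $Z\lo E$ is $k$-soft, because any lift over the preimage of $E\setminus A$ fits continuously with the unique lift over the preimage of $A$. We identify $A$ with $A\times0$ and call $Z$ a soft $k$-resolution pinched over $A$.

\subsection{Extending maps}\label{extend}

In this subsection $Y$ is an ANE$(n)$ with a pseudometric $\rho$.

\begin{proposition}\label{p1}
Let $E_0$ be closed in a $G$-space $E$ and let $\phi:E_0\lo Y$ be a map. There is a metric $d_E$ on $E$ with the following property. For every map $w:B\lo E$ from an $n$-space with $d_E(w,E_0)<1$ there is a map $w^*:B\lo Y$ such that $w^*=\phi w$ on $w^{-1}(E_0)$ and
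$$\rho(w^*(b),\phi(\xi))<1\quad\mbox{whenever } \xi\in E_0\mbox{ and } d_E(w(b),\xi)<1.$$
\end{proposition}

We call $w^*$ a realization of $w$. Any larger metric has the same property.

\medskip\noindent{\bf Proof.} Let $q:E'\lo E$ be a perfect $n$-resolution. The map $\phi q$ extends from $q^{-1}(E_0)$ to a map $\psi:q^{-1}(O)\lo Y$, where $O$ is a neighborhood of $E_0$. Since $q$ is closed, the open sets $U\subset O$ with $\diam\psi(q^{-1}(U))<1$ cover $E_0$. Add $E\setminus E_0$ to them, take $d_E$ from (A), and let $w^*$ be a lift of $w$ to $E'$ followed by $\psi$.\eop

\begin{proposition}\label{p2}
{\rm (a)} There is a metric $d$ on $Y$ such that, for every $n$-pair $(B,C)$ and all maps $v:B\lo Y$ and $w:C\lo Y$ with $d(w,v|C)<1$, the map $w$ has an extension $\bar w:B\lo Y$ with $\rho(\bar w,v)<1$.

{\rm (b)} For every $\epsilon>0$ there is a metric $d$ on $Y$ such that $d(a,b)<1$ implies $a\sim_\epsilon b$. The homotopy between $au$ and $bu$ can be taken stationary where these maps agree.

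{\rm (c)} Let $(B,C)$ be an $n$-pair and $U$ an open neighborhood of $C$. Let $v:B\lo Y$ and $w:U\lo Y$ satisfy $w\sim_\epsilon v|U$. Then for every $\epsilon'>\epsilon$ the map $w|C$ has an extension $\bar w:B\lo Y$ with $\rho(\bar w,v)\leq\epsilon'$.
\end{proposition}

\noindent{\bf Proof.} (a) Apply Proposition \ref{p1} to $E=Y\times Y\times I$ and the partial map
$$\phi(y,y',0)=y,\qquad \phi(y,y',1)=y',\qquad \phi(y,y,t)=y.$$
By (A) there is $d$ such that $d(y,y')<1$ implies $d_E((y,y',t),(y,y,t))<1$ for all $t$. Extend $w$ over an open neighborhood $U$ of $C$ on which $d(w,v)<1$. Let $\beta:B\lo I$ equal $1$ on $C$ and have support in $U$. Define $\bar w$ as a realization of $(v,w,\beta)$ on $U$ and as $v$ elsewhere.

(b) Apply (a), with $2\rho/\epsilon$ in place of $\rho$, to $S\times I$ and the stationary homotopy at $au$. Then enlarge $d$ so that $d\geq\rho/\epsilon$.

(c) Since $\dim B/G\leq n$, we can write $B=B_0\cup B_1$ with closed sets $B_0\subset U$ and $B_1\subset B\setminus C$ such that $S=B_0\cap B_1$ is an $(n-1)$-space. Let
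$$E=B\times I,\qquad E_0=(B_0\times0)\cup(S\times I)\cup(B_1\times1).$$
The maps $w$, $v$ and a homotopy between them on $S$ define $\phi:E_0\lo Y$ with $\rho(\phi(b,t),v(b))\leq\epsilon$. Apply Proposition \ref{p1} to $\rho'=2\rho/(\epsilon'-\epsilon)$, and enlarge $d_E$ so that $d_E((b,t),(b',t'))\geq\rho'(v(b),v(b'))$.

The set $W$ of all $b\notin C$ such that $d_E((b,t),E_0)<1$ for every $t$ is an open neighborhood of $S$. Take $\beta:B\lo I$ equal to $0$ on $B_0\setminus W$ and to $1$ on $B_1\setminus W$. A realization of $b\mapsto(b,\beta(b))$ is the required extension.\eop

\subsection{A level function}\label{level}

The next proposition provides a substitute for a regular neighborhood. We put $\infty-\infty=0$.

\begin{proposition}\label{p3}
Let $A$ be a strong $Z$-set in a N\"obeling manifold $N$. Every map $p:P\lo N$ from an $n$-space can be approximated by closed embeddings $e$ such that $D=e(P)$ is a strong $Z$-set, misses $A$ and has the following property.

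Let $d$ be a pseudometric on $N$ and $U$ an open neighborhood of $D$. Let $u:S\lo N$ be a perfect map and $\Lambda:S\times I\lo N$ a homotopy which starts at $u$ and is stationary on $u^{-1}(D)$. Then there is a function $\tau:N\lo[0,\infty]$ such that:

{\rm (1)} $\tau=0$ outside $U$ and $\tau^{-1}(\infty)=D$;

{\rm (2)} $\tau\Lambda(z,t)\geq\tau u(z)-2$ for all $z$ and $t$;

{\rm (3)} for every map $w:B\lo N$ from an $n$-space and every function $h:B\lo[0,\infty]$ there is a map $w':B\lo N$ such that $d(w',w)<1$, $w'=w$ on $h^{-1}(\infty)$, and $|\tau w'-\min\{\tau w,h\}|\leq3$.
\end{proposition}

\noindent{\bf Proof.} Let $q=(q_1,q_2):R\lo N\times I$ be a perfect $n$-resolution and let $R_k=q_2^{-1}[1/k,1]$. Fix a complete metric $d_P$ on $P$. We may assume that the closure of $p(P)$ misses $A$. Let $d_1$ be a complete metric on $N$, as large as we please, with $d_1(p(P),A)\geq1$.

Start with $\phi_0=p\sqcup q_1:P\sqcup R\lo N$. Given $\phi_{k-1}$ and $d_k$, property (ii) and Proposition \ref{p2}(a) give a map $\phi_k$ with $d_k(\phi_k,\phi_{k-1})<2^{-k-3}$ which is a closed embedding on $P\sqcup R_k$ and equals $q_1$ where $q_2\leq1/(k+1)$. By (A) choose $d_{k+1}\geq d_k$ so that $d_{k+1}(\phi_k(P),\phi_k(R_k))\geq1$ and
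$$d_{k+1}(\phi_k(x),\phi_k(x'))<1\ \Longrightarrow\ d_P(x,x')<1/k\qquad(x,x'\in P).$$
The maps $\phi_k$ converge to a map $e\sqcup T$ whose $d_{k+1}$-distance from $\phi_k$ is at most $2^{-k-3}$. If $e(x_j)$ converges, then $x_j$ is a Cauchy sequence. Hence $e$ is a closed embedding. Its image $D$ misses $A$ and the closure of every $T(R_k)$. Moreover, $T=q_1$ where $q_2=0$, and $d_1(T,q_1)\to0$ uniformly as $q_2\to0$. We claim that

\medskip
$(*)$ for every function $\sigma:N\lo(0,1]$ the closure of $T(\{q_2\geq\sigma q_1\})$ misses $D$.
\medskip

Indeed, if $T(x_j)\to y\in D$, then $q_2(x_j)\to0$. Hence $q_1(x_j)\to y$ and $\sigma q_1(x_j)\to\sigma(y)>0$, which proves $(*)$. By (B), for small $\sigma$ a lift of $y\mapsto(y,\sigma(y))$ followed by $T$ approximates $\id_N$. So $D$ is a strong $Z$-set.

Now let $d,U,u,\Lambda$ be given. We choose in turn $U_0=U$, $\sigma_0$, $U_1$, $\tau_0$, $\sigma_1$, $U_2$, $\tau_1,\dots$, and write $\tau^k=\sum_{j<k}\tau_j$. By (B) take a positive function $\sigma_k\leq2^{-k}$, not exceeding the previous ones, such that
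$$d(T,q_1)<1\quad\mbox{and}\quad|\tau^kT-\tau^kq_1|<1\qquad\mbox{on }\{q_2\leq\sigma_kq_1\}.$$
Next take an open neighborhood $U_{k+1}$ of $D$, lying within $d_1$-distance $2^{-k}$ of $D$ and with closure in $U_k$, such that
$$U_{k+1}\cap T(\{q_2\geq\sigma_kq_1\})=\emptyset,\qquad \Lambda(u^{-1}(U_{k+1})\times I)\subset U_k.$$
This is possible by $(*)$ and because $u$ is closed. Let $\tau_k:N\lo I$ be $0$ outside $U_k$ and $1$ on $U_{k+1}$.

Put $\tau=\sum\tau_k$. Then $\tau\geq k$ on $U_k$, $\tau\leq k$ outside $U_k$, and $\tau^k=\min\{\tau,k\}$. This gives (1) and (2).

For (3), let $\sigma(y,h)$ equal $\sigma_k(y)$ for $h=k$, be linear in $h$ on each $[k,k+1]$, and vanish for $h=\infty$. Let $w'$ be a lift of $(w,\sigma(w,h))$ to $R$ followed by $T$. At a point where $k\leq h\leq k+1$ we have $w'\notin U_{k+2}$. Therefore
$$0\leq\tau w'-\tau^kw'\leq2,\qquad|\tau^kw'-\tau^kw|<1,\qquad0\leq\min\{\tau w,h\}-\tau^kw\leq1,$$
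and (3) follows.\eop

\subsection{A space of paths}\label{paths}

\begin{proposition}\label{p4}
Let $n\geq1$ and let the $n$-space $N$ be an ANE$(n)$. Let $r$ be a retraction of $N$ onto a closed subset $X$ such that $r\sim_\eta\id_N$ with respect to $\rho$. Then there are a $G$-space $P$, an $(n-1)$-soft map $p:P\lo N$, and maps $\Omega:P\times I\lo X$ and $o:X\lo P$ such that:

{\rm (1)} $\Omega(y,0)=rp(y)$, $\rho(\Omega(y,t),p(y))\leq16\eta$ and $\Omega(o(x),1)=x$;

{\rm (2)} the identity of $P\times I$ is homotopic to $\xi\mapsto(o\Omega(\xi),1)$ by a homotopy along whose tracks $\Omega$ is constant.
\end{proposition}

\noindent{\bf Proof.} We begin with a remark on extending paths. Let $Y$ be an ANE$(n)$, $(B,C)$ an $(n-1)$-pair and $v:B\lo Y$ a map. A map $C\lo Y^I$ whose paths start at $v$ extends to a map $b\mapsto\kappa_b$ with $\kappa_b(0)=v(b)$ on a neighborhood $U$ of $C$, because $B\times I$ is an $n$-space. Take $\beta:B\lo I$ equal to $1$ on $C$ and supported in $U$. Then the paths $t\mapsto\kappa_b(\beta(b)t)$, with constant paths outside $U$, give an extension over $B$. By taking $U$ small we preserve any open condition which holds for constant paths and passes to initial subpaths.

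\medskip\noindent{\bf A homotopy.} Let $\zeta:Z\lo N$ be a soft $(n-1)$-resolution pinched over $X$, with $\alpha$ as in \ref{resol}. The space $B=\{(z,t)\in Z\times I:t\leq\alpha\zeta(z)\}$ is an $n$-space. Indeed, it consists of a closed copy of $X$ and an open part lying in the product of an $(n-1)$-space with $I$.

Put $v(z,t)=r\zeta(z)$. On the closed set $C$ where $t=0$ or $t=\alpha\zeta(z)$, let $w$ equal $\zeta(z)$ or $r\zeta(z)$, respectively. Then $rw=v$ on $C$. Extending $w$ over a sufficiently small neighborhood of $C$, we have there $w\sim_\eta rw\sim_\eta v$. By Proposition \ref{p2}(c), $w|C$ extends over $B$ within $3\eta$ of $v$. Rescaling $t$ gives a homotopy $H:Z\times I\lo N$ from $\zeta$ to $r\zeta$. It is stationary on $X$, and its tracks $H_z$ have diameter $\leq6\eta$.

\medskip\noindent{\bf A chain.} Let $CZ=(Z\times(0,1])\cup\{*\}$ be the cone over $Z$, in which the basic neighborhoods of $*$ are given by $t<\delta$. Every map $C\lo CZ$, where $(B,C)$ is an $(n-1)$-pair, extends over $B$. To see this, let $C_0$ be the preimage of $*$. Since $\zeta$ is $(n-1)$-soft, the $Z$-coordinate extends from $C\setminus C_0$ over an open set $O\subset B\setminus C_0$. Now extend the $t$-coordinate so that it vanishes outside $O$.

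Let
$$L=\{(\kappa,z,c)\in N^I\times Z\times CZ:\ \kappa(1)=\zeta(z),\ \diam\kappa(I)<7\eta\}$$
and $\pi(\kappa,z,c)=\kappa(0)$. Extending $\kappa$, $z$ and $c$ in this order, we see that $\pi:L\lo N$ is $(n-1)$-soft. Denoting constant paths by their values, define
$$j_0(z)=(H_z,\,r\zeta(z),\,(z,1)),\qquad j_1(z)=(\zeta(z),\,z,\,*).$$
These are closed embeddings of $Z$ in $L$ with disjoint images, and $\pi j_0=\pi j_1=\zeta$. Take copies $L_0,L_1,\dots$ of $L$ and identify $j_1(z)\in L_i$ with $j_0(z)\in L_{i+1}$. The resulting space $K$ is a locally finite union of closed Polish subspaces. So it is a $G$-space, with a map $\pi:K\lo N$.

Take $\lambda_0:L\lo I$ with $\lambda_0^{-1}(0)=j_0(Z)$ and $\lambda_0^{-1}(1)=j_1(Z)$, and define $\lambda:K\lo[0,\infty)$ as $i+\lambda_0$ on $L_i$. The map $\pi:K\lo N$ is $(n-1)$-soft. Indeed, given a partial lift $w:C\lo K$, extend $\lambda w$ to $\bar\lambda:B\lo[0,\infty)$. Then extend the lift over each $\bar\lambda^{-1}(i)$ into $\lambda^{-1}(i)\cong Z$, and after that over each $\bar\lambda^{-1}[i,i+1]$ into $L_i$.

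For $k=(\kappa,z,c)\in L_i$ put
$$x(k)=r\zeta(z),\qquad\Gamma(k)=r(\kappa(I)\cup H_z(I)).$$
Both formulas respect the identifications and are continuous on $K$, the second one in the Hausdorff metric. The set $\Gamma(k)$ contains $r\pi(k)$ and $x(k)$, and its diameter is less than $15\eta$.

Let $R_\theta(\kappa,z,c)=(\kappa|[\theta,1],\,z,\,(1-\theta)c)$, where subpaths are reparametrized linearly. This is a strong deformation retraction of $L$ onto $j_1(Z)$, and $\Gamma(R_\theta k)\subset\Gamma(k)$. For $x\in X$ define a ray in $K$ by
$$\iota(x,i+\theta)=R_\theta j_0(x)\in L_i,\qquad 0\leq\theta\leq1.$$
On this ray $\pi=x$ and $\Gamma=\{x\}$.

We now deform $K$. A point $k=(\kappa,z,c)\in L_i$ first runs through $R_\theta k$ in time $i+1-\lambda(k)$. It then runs through $R_\theta j_0(z)\in L_{i+1}$ in unit time, and after that follows the ray of $x(k)$ from $\iota(x(k),i+2)$ with unit speed. This motion is continuous on $L_i$, because $R_\theta$ fixes $j_1(Z)$. The two descriptions of it agree on $L_i\cap L_{i+1}$. At time $2$ the point is at $\iota(x(k),\lambda(k)+2)$, and we then move it back along the ray to its origin. Thus we obtain a homotopy $k\mapsto k_\theta$ of $K$ with
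$$k_0=k,\qquad k_1=\iota(x(k),0),\qquad\Gamma(k_\theta)\subset\Gamma(k).$$

\medskip\noindent{\bf The space $P$.} Put
$$P=\{(k,\omega)\in K\times X^I:\ \omega(0)=r\pi(k),\ \diam(\Gamma(k)\cup\omega(I))<15\eta\},$$
$$p(k,\omega)=\pi(k),\qquad\Omega(k,\omega,t)=\omega(t),\qquad o(x)=(\iota(x,0),x).$$
The retract $X$ is an ANE$(n)$. So, by the opening remark, $P\lo K$ is $(n-1)$-soft, and hence so is $p$. Property (1) is clear.

For (2) we move $(k,\omega,t)$ in three steps.

First replace $\omega$ by $s\mapsto\omega(\min\{s,\theta\})$, with $\theta$ decreasing from $1$ to $t$, and then increase $t$ to $1$.

Next move $k$ through $k_\theta$, and accompany it by the path which runs through $r\pi(k_s)$, from $s=\theta$ to $s=0$, in time $\theta/2$ and then through $\omega$. The added piece and $\Gamma(k_\theta)$ both lie in $\Gamma(k)$, so we stay in $P$.

We have now reached a point of the form $(\iota(\omega(0),0),\omega,1)$. Move it through the points $(\iota(\omega(\theta),0),\,\omega|[\theta,1],\,1)$.

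None of these steps changes the value of $\Omega$.\eop

\section{Proof of Theorems \ref{t2} and \ref{t3}}

Both theorems follow from the fact that an $\epsilon$-equivalence has an approximate inverse which is an arbitrarily fine equivalence.

\begin{proposition}\label{main}
Let $X$ and $N$ be N\"obeling manifolds and $f:X\lo N$ an $\epsilon$-equivalence with respect to $\rho$. Let $A\subset N$ be a strong $Z$-set and $a:A\lo X$ a map with $fa=\id_A$. Then, for every pseudometric $\rho'$ on $X$ and every $\delta>0$, there is a $\delta$-equivalence $F:N\lo X$ with respect to $\rho'$ such that $F|A=a$ and $\rho(fF,\id_N)\leq350\epsilon$.
\end{proposition}

We first deduce the theorems.

\medskip\noindent{\bf Proof of Theorem \ref{t3}.} Let $Y_k=X_2$ for even $k$ and $Y_k=X_1$ for odd $k$. Put $f_0=f$, $\rho_0=\rho$ and $\epsilon_k=2^{-k}\epsilon$. Suppose that $f_k:Y_{k+1}\lo Y_k$ is an $\epsilon_k$-equivalence with respect to $\rho_k$ which extends $f|A_1$ or its inverse. Choose a complete metric $\rho_{k+1}$ on $Y_{k+1}$ with $\rho_{k+1}\geq f_k^*\rho_k$ and, if $k\geq1$, with $\rho_{k+1}\geq\rho_{k-1}$. Proposition \ref{main} gives an $\epsilon_{k+1}$-equivalence $f_{k+1}:Y_k\lo Y_{k+1}$ with respect to $\rho_{k+1}$ which inverts $f_k$ on the given $Z$-sets and satisfies
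$$\rho_k(f_kf_{k+1},\id)\leq350\epsilon_k.$$
Comparing $f_{k+2}$ and $f_k$ with $f_kf_{k+1}f_{k+2}$, we get
$$\rho_k(f_{k+2},f_k)\leq350(\epsilon_k+\epsilon_{k+1}).$$
Hence the maps $f_{2k}$ converge uniformly to a map $h$, and the maps $f_{2k+1}$ converge uniformly to a map $h'$. By the first inequality $hh'$ and $h'h$ are identities. By the second one $\rho(h,f)\leq700\epsilon$. Clearly $h|A_1=f|A_1$. The last assertion of the theorem is proved in \ref{strong}.\eop

\noindent{\bf Proof of Theorem \ref{t2}.} By (i), the given homeomorphism extends to a map $f:X_1\lo X_2$, and there is a map $X_2\lo X_1$. Again by (i), any two maps from an $(n-1)$-space to $X_i$ are homotopic. So Theorem \ref{t3} applies with $\rho=0$.\eop

\noindent{\bf Proof of Proposition \ref{main}.} We replace $f$ by the inclusion of a retract and then modify the retraction.

\medskip\noindent{\bf Constructing a retraction.} Let $f':N\lo X$ be as in the definition of an $\epsilon$-equivalence, and let $d$ be the metric on $N$ given by Proposition \ref{p2}(b). By Proposition \ref{p3} there is a closed embedding $s:X\lo N$ which misses $A$ and satisfies $d(s,f)<1$.

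Define $w$ on $s(X)\cup A$ by $s^{-1}$ and $a$, and extend it over an open neighborhood $U$ on which $d(fw,\id)<1$. Then $fw\sim_\epsilon\id$ on $U$. Since $ff'$ moves points by at most $\epsilon$, we have
$$w\sim_\epsilon f'fw\sim_{3\epsilon}f'|U$$
with respect to $f^*\rho$. By Proposition \ref{p2}(c) there is a map $\bar w:N\lo X$ which extends $s^{-1}$ and $a$ and satisfies $\rho(f\bar w,ff')\leq5\epsilon$.

Then $r=s\bar w$ is a retraction onto $s(X)$ with $\rho(r,\id)\leq7\epsilon$. We have $\id\sim_{2\epsilon}sf'$, and composing with $r$ gives $r\sim_{16\epsilon}rsf'=sf'$. Thus $r\sim_\eta\id_N$ for $\eta=18\epsilon$.

Identify $X$ with $s(X)$. Since $19\eta+\epsilon\leq350\epsilon$, it remains to find a $\delta$-equivalence $F:N\lo X$ with $F|A=r|A$ and $\rho(F,\id)\leq19\eta$. For $n=0$ we can take $F=r$. So assume that $n\geq1$.

\medskip\noindent{\bf Improving the retraction.} By Proposition \ref{p2}(b) choose a metric $d_X$ on $X$ with $d_X\geq\rho/\eta$ and $d_X\geq8\rho'/\delta$, such that maps at $d_X$-distance $<2$ are related by $\sim_{\delta/2}$ with respect to $\rho'$.

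Take $P,p,\Omega,o$ from Proposition \ref{p4}, and let $\hat P\lo P$ be a soft $n$-resolution. Keep the letters $p$ and $\Omega$ for the induced maps on $\hat P$ and $\hat P\times I$, and let $\hat o:X\lo\hat P$ be a lift of $o$. The map $p:\hat P\lo N$ is still $(n-1)$-soft. Let $u:S\lo N$ be a perfect $(n-1)$-resolution.

Approximate $p$ by an embedding $e$ as in Proposition \ref{p3}, with image $D$ and with $\rho(e,p)<\eta$. If the approximation is close enough, then:

\medskip
(a) there is a map $r':N\lo X$ with $r'e=rp$, $r'|A=r|A$ and $d_X(r',r)<1/4$;

(b) there are a map $k:S\lo\hat P$ and a homotopy $\Lambda$ from $u$ to $ek$ which is stationary on $u^{-1}(D)$, and the tracks of $r'\Lambda$ have $d_X$-diameter $<1$.
\medskip

Property (a) follows from Proposition \ref{p2}(a). For (b), note that $pe^{-1}u$ is close to $u$ on $u^{-1}(D)$. So it extends to a map $v:S\lo N$ close to $u$. By softness, $e^{-1}u$ extends to a map $k$ with $pk=v$. Then $ek$ is close to $u$ and equals $u$ on $u^{-1}(D)$. Now Proposition \ref{p2}(b), applied to $r^*d_X$, gives $\Lambda$ for which the tracks of $r\Lambda$ have diameter $<1/2$. All the degrees of closeness needed here can be fixed before $e$ is chosen.

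Let $E=N\times I$ and $E_0=(N\times0)\cup(D\times I)$. Define $\phi:E_0\lo X$ by
$$\phi(y,0)=r'(y),\qquad\phi(y,t)=\Omega(e^{-1}(y),t)\quad\mbox{for }y\in D.$$
Let $d_E$ be given by Proposition \ref{p1} for $\phi$ and $d_X$. Choose a function $m:N\lo[1,\infty)$ such that $d_E((y,t),(y,t'))<1/10$ whenever $|t-t'|\leq1/m(y)$. For $h\in[0,\infty]$ write
$$[y,h]=(y,\min\{1,h/m(y)\})\in E.$$
A change of $h$ by at most $1$ moves $[y,h]$ by less than $1/10$. Since $[0,\infty]$ is compact,
$$d_N(y,y')=\sup_h d_E([y,h],[y',h])$$
is a continuous pseudometric on $N$.

Since $u$ is closed, $D$ has an open neighborhood $U$ missing $A$ such that, for $u(z)\in U$, the track $\Lambda(z\times I)$ has $d_N$-diameter $<1/10$ and $\rho$-diameter $<\eta$. Let $\tau$ be given by Proposition \ref{p3} for $10d_N$, $U$, $u$ and $\Lambda$.

If $y\notin U$, then $[y,\tau(y)]=(y,0)\in E_0$. If $y=u(z)\in U$, then $[y,\tau(y)]$ is within $1/10$ of the point $[ek(z),\tau(y)]\in E_0$. Hence the map $y\mapsto[y,\tau(y)]$ has a realization $F:N\lo X$.

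Outside $U$ we have $F=r'$. So $F|A=r|A$, and $\rho(F,\id)\leq2\eta$ outside $U$. For $y=u(z)\in U$ and a suitable $t$, the consecutive $\rho$-distances in the sequence
$$F(y),\quad\Omega(k(z),t),\quad pk(z),\quad ek(z),\quad y$$
are at most $\eta$, $16\eta$, $\eta$ and $\eta$. Thus $\rho(F,\id)\leq19\eta$.

Put $F'=e\hat o:X\lo N$. Since $\tau=\infty$ on $D$, we have $FF'(x)=\Omega(\hat o(x),1)=x$. Every map from an $(n-1)$-space to $N$ factors through $u$. So it only remains to join $u$ to $F'Fu$ by a homotopy whose tracks have $F^*\rho'$-diameter $\leq\delta$.

Let $t=\min\{1,\tau u/m(ek)\}:S\lo I$, and define $x:S\lo X$ by
$$x=\phi[ek,\tau u]=\Omega(k,t).$$
We construct a homotopy $(w,h)$ of maps $S\lo N\times[0,\infty]$ in five stages.

\medskip
1. Keep $w=u$ and decrease $h$ from $\infty$ to $\tau u$.

2. Keep $h=\tau u$ and move $w$ along $\Lambda$ to $ek$.

3. Keep $w=ek$ and let $h=\min\{\tau u,\,m(w)/\theta\}$, $0\leq\theta\leq1$. The point $[w,h]=(ek,t)$ does not move, and at the end $h=t\,m(w)$.

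4. By Proposition \ref{p4}(2) and the $n$-softness of $\hat P\lo P$, there is a homotopy $(k_\theta,t_\theta)$ in $\hat P\times I$ from $(k,t)$ to $(\hat ox,1)$ with $\Omega(k_\theta,t_\theta)=x$. Let $w=ek_\theta$ and $h=t_\theta\,m(w)$.

5. Keep $w=F'x$ and increase $h$ from $m(w)$ to $\infty$.
\medskip

Put $l=\min\{\tau w,h\}$. We claim that for each $z\in S$ and at each moment there is $\xi\in E_0$ with
$$d_E([w,l],\xi)\leq3/10\quad\mbox{and}\quad d_X(\phi(\xi),x(z))<1.$$
In stages 3--5 we have $w\in D$ and $l=h$, and we take $\xi=[w,h]$. In stages 1 and 2 we have $\tau u-2\leq l\leq\tau u$. If $u(z)\in U$, take $\xi=[ek(z),\tau u(z)]$. If $u(z)\notin U$, then $l=0$ and we take $\xi=(w,0)$. In this case $\phi(\xi)$ and $x(z)$ lie on one track of $r'\Lambda$. The claim follows.

Apply Proposition \ref{p3}(3) to $(w,h)$ on the $n$-space $S\times I$. Since $h=\infty$ at both ends, $w'$ is a homotopy from $u$ to $F'x$. Moreover,
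$$d_E([w',\tau w'],[w,l])\leq1/10+3/10.$$
So $[w',\tau w']$ is at distance less than $1$ from $\xi$. As $F$ is a realization, $d_X(Fw',\phi(\xi))<1$. Therefore $d_X(Fw',x)<2$ throughout the homotopy.

It follows that the tracks of $Fw'$ have $\rho'$-diameter $\leq\delta/2$. It also follows that $d_X(Fu,x)<2$, so that $x$ and $Fu$ are homotopic with tracks of $\rho'$-diameter $\leq\delta/2$. Apply $F'$ to this last homotopy and append it to $w'$. Since $FF'=\id_X$, the result is the required homotopy from $u$ to $F'Fu$.\eop

\section{Proof of Theorem \ref{t4}}

Part (a) is proved in \ref{actions}. Here we prove (b) and (c).

Let $A$ be an ordinary $Z$-set in an ordinary $n$-dimensional N\"obeling space $X$, and let $M=X\setminus A$. Following \cite{l1}, we say that a collection of subsets of $M$ properly approaches $A$ if a sequence $C_j$ of its elements converges to $a\in A$ as soon as some points $x_j\in C_j$ do. We call such collections proper for short. Proper open covers of $M$ exist, and the stars $\st({\cal C},{\cal C}')$ of proper collections are proper. If the compact group $G$ acts on $(X,A)$, then the translates of the elements of a proper collection form a proper collection.

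We use two known results.

\medskip
\cite[Proposition 3.1]{l1}: {\it For every proper cover $\cal C$ of $M$ there is a proper collection of open sets $V_C\supset C$, $C\in\cal C$, such that each sphere of dimension $\leq n-1$ in $C$ contracts in $V_C$.}

\medskip
The Shchepin--Brodsky theorem \cite{sb}, in the form given in \cite[Section 2]{acr}: {\it Let $F_0\subset\dots\subset F_n$ be lower semicontinuous maps, with non-empty closed values, from a paracompact space of dimension $\leq n$ to a complete metric space. Suppose that all their values belong to one equi-$LC^{n-1}$ family, and that each sphere of dimension $\leq n-1$ in $F_k(x)$ contracts in $F_{k+1}(x)$. Then $F_n$ has a continuous selection.}

\begin{proposition}\label{select}
Let a compact group $G$ act on $(X,A)$. For every proper collection $\cal C$ there is a proper collection ${\cal C}'$ with the following property. Let $(B,C)$ be a free $n$-pair and let $\Phi$ be an equivariant lower semicontinuous map from $B$ to $M$ whose values are non-empty and refine $\cal C$. Then every equivariant selection $w$ of $\Phi|C$ extends to an equivariant map $\bar w:B\lo M$ such that the sets $\{\bar w(b)\}\cup\Phi(b)$ refine ${\cal C}'$.
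\end{proposition}

\noindent{\bf Proof.} We may assume that $\cal C$ covers $M$. Choose proper open covers ${\cal V}_0,\dots,{\cal V}_n$ permuted by $G$, and put ${\cal C}_{-1}=\cal C$ and ${\cal C}_k=\st({\cal C}_{k-1},{\cal V}_k)$. We make the choice so that ${\cal V}_{k+1}$ contains the open sets which Levin's proposition assigns to ${\cal C}_k$. Let ${\cal C}'={\cal C}_n$.

Put $\Phi_{-1}=\Phi$ and $\Phi_k(b)=\st(\Phi_{k-1}(b),{\cal V}_k)$. For $0\leq k<n$, each sphere of dimension $\leq n-1$ in $\Phi_k(b)$ contracts in $\Phi_{k+1}(b)$. For $k\geq0$ the graph of $\Phi_k$ is open and invariant in $B\times M$. Let $\psi_k$ be the distance to its complement in an invariant metric, truncated at $1$.

Define closed-valued maps from $B/G$ to $(B\times M\times\mathbb R)/G$ by
$$F_k([b])=\{[b,y,t]:t\psi_k(b,y)\geq1\}\qquad\mbox{for }b\notin C,$$
$$F_k([b])=\{[b,w(b),1/\psi_0(b,w(b))]\}\qquad\mbox{for }b\in C.$$
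They are lower semicontinuous and increase with $k$. For $b\notin C$, freeness identifies $F_k([b])$ with the region above the graph of $1/\psi_k(b,\cdot)$ over $\Phi_k(b)$. So the condition on spheres holds.

The group $G$ is compact and acts freely on $B$. Therefore, if $b_j\to b$ and $[b_j,y_j,t_j]\to[b,y,t]$, then $(y_j,t_j)\to(y,t)$. Since $M$ is $LC^{n-1}$ and the $\psi_k$ are continuous, it follows that all the values form an equi-$LC^{n-1}$ family. It also follows that a continuous selection of $F_n$ has the form $[b]\mapsto[b,\bar w(b),t(b)]$ with $\bar w$ continuous and equivariant. This map extends $w$, and $\bar w(b)\in\Phi_n(b)$.\eop

\noindent{\bf Proof of (b).} By Theorem \ref{t2} for the trivial group, we may assume that $(X_1,A_1)=(X_2,A_2)=(X,A)$ and that the given homeomorphism is $\id_A$. Thus we have two actions $g\cdot_1x$ and $g\cdot_2x$ on $X$ which agree on $A$. Denote by $M_i$ the space $M$ with the $i$-th action.

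The formula $\Phi(x)=\{g^{-1}\cdot_2(g\cdot_1x):g\in G\}$ defines an equivariant lower semicontinuous map from $M_1$ to $M_2$ with $x\in\Phi(x)$. Its values form a proper collection, since $G$ is compact and the actions agree on $A$. Proposition \ref{select} gives an equivariant map $f:M_1\lo M_2$ for which the pairs $\{x,f(x)\}$ form a proper collection. By symmetry there is such a map $f':M_2\lo M_1$ as well.

For a map $u:S\lo M_1$ from a free $(n-1)$-space, apply Proposition \ref{select} to $S\times I$ and $\Phi(z,t)=\{u(z),f'fu(z)\}$. We get a homotopy from $u$ to $f'fu$ whose tracks refine a proper collection independent of $u$. The same holds for $ff'$. Hence there is a proper open cover $\cal W$ of $M_2$, permuted by $G$, which is refined by the pairs $\{y,ff'(y)\}$, by the tracks for $ff'$, and by the $f$-images of the tracks for $f'f$.

Let $d$ be an invariant metric on $M_2$ whose unit balls refine $\cal W$. Call a pair of points $y,y'$ in one element of $\cal W$ a step of length $\min\{1,d(y,y')\}$. Let $\rho$ be the infimum of the lengths of chains of steps joining two points, truncated at $1000$. Then $\rho$ is a continuous invariant pseudometric, and $f$ is a $1$-equivalence with respect to it.

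Theorem \ref{t3}, for free actions and empty $Z$-sets, gives an equivariant homeomorphism $h:M_1\lo M_2$ with $\rho(h,f)\leq700$. Two consecutive steps of total length $<1$ can be merged into one. So $f(x)$ and $h(x)$ are joined by at most $1403$ steps. Hence the pairs $\{x,h(x)\}$ form a proper collection, and $h\cup\id_A$ is a homeomorphism of $X$.\eop

\noindent{\bf Proof of (c).} The orbit map $\pi:M\lo M/G$ is a covering, so $\dim M/G\leq n$. For the trivial group, the property of being an ANE$(n)$ which satisfies (ii) is local and passes to open subsets \cite[Chapter 2]{n}. So $M/G$ has this property.

By (A) every invariant metric on $M$ is dominated by one with $d(x,gx)\geq4$ for $g\neq1$. Suppose that a map to $M/G$ is at distance $<1$ from $\pi v$, where $v$ is a continuous map to $M$. Then it has a unique lift at distance $<1$ from $v$, and this lift is continuous.

Let $v:B\lo M$ be an equivariant map from a free $n$-space. Approximate the induced map of orbit spaces by a closed embedding, and lift it near $v$. The lift is equivariant, and by (C) it is a closed embedding. This proves (ii).

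Let $(B,C)$ be a free $n$-pair and $w:C\lo M$ an equivariant map. Over a neighborhood of $C$, extend $w$ non-equivariantly to a map $v$, and also extend the induced map of orbit spaces. On a small invariant neighborhood of $C$ the latter extension lifts near $v$, and $d(v(gb),gv(b))<1$ for all $g$. Then the lift is an equivariant extension of $w$. So $M$ is an ANE$(n)$.\eop

\section{Appendix}

\subsection{$Z$-sets are strong $Z$-sets}\label{strong}

Let $\F$ consist of all compact subgroups, and let $A$ be a $Z$-set in a N\"obeling manifold $X$ with a metric $d$.

We first embed $X$ in a locally compact $G$-space $\bar X$. By \cite{v}, the action extends continuously to a metrizable compactification of $X$. Choose numbers $e(x)>0$, constant on orbits, such that $\{g:d(gx,x)<4e(x)\}$ is relatively compact. Let $U_x$ be the largest open subset of the compactification whose trace on $X$ is the $e(x)$-ball about $x$. If $e(y)\leq e(x)$ and both $gU_x$ and $g'U_x$ meet $U_y$, then $d(gx,g'x)<4e(x)$ by the density of $X$. So the action on $\bar X=\bigcup U_x$ is proper.

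Apply Proposition \ref{p1}, with $\rho=d$, to $E=(X\times0)\cup(\bar X\times(0,1])$ and the projection $\phi:X\times0\lo X$. Let $K$ be a perfect $n$-resolution of the locally compact space
$$\{\xi\in\bar X\times(0,1]:d_E(\xi,X\times0)<1\},$$
and let $b:K\lo X$ be a realization of $K\lo E$. For small $\sigma>0$ the map $x\mapsto(x,\sigma(x))$ lifts to a map $a:X\lo K$ with $d(ba,\id)<1$.

Take a closed embedding $b'$ with $d(b',b)<1$. The set $L=b'(K)$ is closed and locally compact. Hence there is a function $\beta:X\lo[0,\infty)$ which is proper on $L/G$. Take a map $\psi:X\lo X\setminus A$ with $d(\psi,\id)<1$ and $|\beta\psi-\beta|<1$. Then $\psi(L)$ is closed and misses $A$. It contains the image of $\psi b'a$, and $d(\psi b'a,\id)<3$. Since $d$ is arbitrary, $A$ is a strong $Z$-set.

\subsection{Constructing $G$-N\"obeling spaces}\label{examples}

Let $\F$ consist either of all compact subgroups or of the trivial subgroup. Let ${\cal H}=L^2(G,\ell_2)$ with the left regular representation, and put
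$$V={\cal H}^\infty,\qquad E=\{v\in V:G_v\in\F\}.$$
In the first case $E$ is $V$ or $V\setminus\{0\}$, according as $G$ is compact or not. In the second case $E$ is a $G_\delta$-set, because $G\setminus\{1\}$ is $\sigma$-compact. The action on $E$ is proper, because the matrix coefficients of $\cal H$ vanish at infinity.

Let $B$ be a $G$-space. By properness and a partition of unity on $B/G$, there is a continuous non-invariant function $c\geq0$ on $B$ such that $\int c(g^{-1}b)^2dg=1$ and the support of the integrand stays in a compact set, locally in $b$. Take a non-equivariant embedding $j_0$ of $B$ in the unit sphere of $\ell_2$, and put
$$j(b)(g)=c(g^{-1}b)\,j_0(g^{-1}b).$$
Then $j$ is an equivariant map to the unit sphere of $\cal H$. It is an embedding, as one sees by passing to subsequences which converge almost everywhere.

Every map from a closed invariant subset of $B$ to $\cal H$, and hence to $V$, extends over $B$. Indeed, take a non-equivariant extension $f$ and replace it by $b\mapsto\int c(g^{-1}b)^2\,gf(g^{-1}b)\,dg$.

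For a map $f=(f^1,f^2,\dots):B\lo V$ and $t\in I$, let $f_t:B\lo V$ have the coordinates
$$(1-\theta_i)f^i+\theta_ij,\qquad\theta_i=\min\{1,it\}.$$
This is a homotopy which starts at $f$, and $f_t$ preserves isotropy groups for $t>0$. Letting $t$ be a function which vanishes exactly on a given closed set, we see that $E$ is an AE$(n)$.

Let $q:X=E\times_{E/G}M'\lo E$ be a soft $n$-resolution. Then $X$ is an $n$-space and an AE$(n)$. We verify (ii) for a map $a:B\lo X$ from an $n$-space.

Let $R\lo B\times I$ be a perfect $n$-resolution. By softness, the homotopy $(qa)_t$ lifts to a map $R\lo X$ which agrees with $a$ over $B\times0$. By (B) and invertibility, $a$ can be approximated by lifts of maps $b\mapsto(qa)_{\sigma(b)}(b)$ with $\sigma>0$. So we may assume that $a$ preserves isotropy groups.

Now replace the coordinate $B/G\lo M'$ of $a$ by a close closed embedding with the same projection to $E/G$. By (C) the result is a closed embedding of $B$. It can be made close to $a$. To see this, cover $M'$ by open sets $W$ for which there is an open $U\subset E$ such that $W$ lies over the image of $U$ in $E/G$ and $(U\times W)\cap X$ is small. Two points $(v,m)$, $(v,m')$ of $X$ with $m,m'\in W$ are then close, because $v$ can be translated into $U$.

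Thus $X$ is a $(G,\F)$-N\"obeling space. By Proposition \ref{p3}, every $n$-space with isotropy groups in $\F$ embeds in it as a $Z$-set. If $G$ is compact and zero-dimensional, then $\dim X\leq n$ by the Hurewicz theorem for closed maps. Properties (i) and (ii), applied to spaces of the form $G\times B$, then show that $X$ is an ordinary N\"obeling space. This proves Theorem \ref{t1}.

\subsection{Extending an action from a $Z$-set}\label{actions}

We prove Theorem \ref{t4}(a), using the notation of \ref{examples} for free actions. Embed $A$ equivariantly in $V$ and put
$$Y=(A\times0)\cup(E\times(0,1])\subset V\times I.$$
Let $(v,t):X'\lo Y$ be a soft $n$-resolution pinched over $A=A\times0$. The argument of \ref{examples}, applied to $E\times(0,1]$, shows that $M=X'\setminus A$ is a free $G$-N\"obeling space and also an ordinary N\"obeling space. In particular $\dim X'=n$.

Let $(B,C)$ be a free $n$-pair. A map $C\lo Y$ extends to a map $(f,h):B\lo V\times I$. If $s:B\lo I$ vanishes exactly on $C$, then $(f_s,\max\{h,s\})$ is an extension with values in $Y$. By softness, maps $C\lo X'$ extend over $B$ as well. Hence $X'$ is an ordinary AE$(n)$.

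Apply the lifting argument of \ref{examples} to the action map $G\times X'\lo X'$ and to the homotopy $(v_s,\max\{t,s\})$, and restrict the result to $1\times X'$. We find that $\id_{X'}$ can be approximated by non-equivariant maps $\psi:X'\lo M$ which lie over
$$x\mapsto(v_{\sigma(x)}(x),\max\{t(x),\sigma(x)\}),$$
where $\sigma$ is positive and continuous. Suppose that $\psi(x_k)\to a\in A$. Then $\sigma(x_k)\to0$ and $t(x_k)\to0$. Since $j$ is bounded, also $v(x_k)\to a$. Thus $x_k\to a$, which contradicts $\sigma(a)>0$. So the closure of $\psi(X')$ misses $A$.

It follows that $A$ is an ordinary strong $Z$-set in $X'$, and that $X'$ inherits the ordinary property (ii) from $M$. Thus $X'$ is an ordinary N\"obeling space with an action of $G$ which is standard off $A$. By Theorem \ref{t2} for the trivial group, $\id_A$ extends to a homeomorphism $X'\lo X$. This homeomorphism carries the action to $X$.

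\end{document}
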